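\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Map}{Map}
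\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gelfand-Fuks cohomology of proper differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We extend the theorem of Bott-Segal and Haefliger on the continuous cohomology of vector fields from manifolds to proper differentiable stacks. The continuous cochains of the Lie 2-algebra of vector fields form a constructible cosheaf of commutative differential graded algebras on the orbit space, whose costalks are truncated Weil algebras determined by the isotropy representations. For a compact orbit space it follows that the cohomology is finite dimensional in each degree, and we compute it up to the first degree in which it can be non-zero. The same results hold for the invariant vector fields of any compact Lie group action. For orbifolds we obtain an explicit model: up to homotopy, the cochain algebra is freely generated by Chern-Weil forms on the twisted sectors, subject only to Bott's vanishing theorem.
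\end{abstract}

\tableofcontents

\section{Introduction}

Gelfand-Fuks theory studies the continuous cohomology of Lie algebras of vector fields. For the Lie algebra $\fw_n$ of formal vector fields on $\R^n$, the Chern-Weil construction gives a quasi-isomorphism
\[
W(\gl_n)/F^{n+1}\to C(\fw_n)
\]
from the Weil algebra, truncated above polynomial degree $n$, to the algebra of continuous cochains \cite{Fuks}. The central global result is due to Bott-Segal \cite{BS} and Haefliger \cite{Hae76}. It says that for a closed $n$-manifold $M$, the algebra $C(\fX(M))$ is a real model for the space of sections of a bundle over $M$ whose fiber is modelled by this truncated Weil algebra.

The vector fields on the stack presented by a Lie groupoid $\XX$ form a Lie 2-algebra $\LL(T\XX)$, see \cite{BEL,OW}. In \cite{HO}, Herrera-Carmona and Ortiz construct characteristic classes of principal 2-bundles in the cohomology of $\LL(T\XX)$ with coefficients in functions. They prove that this cohomology is Morita invariant and ask how it is related to the de Rham cohomology of the stack. Behind this question lies a more basic one: what is the Gelfand-Fuks cohomology of a stack? To our knowledge there has been no counterpart of the theorem of Bott-Segal and Haefliger even for the quotient of a manifold by a finite group. In this paper we prove one for every proper Lie groupoid.

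Let $\XX$ be a proper Lie groupoid with orbit space $X$, and let $\PP\to\XX$ be a principal bundle with compact structure group $K$. We consider the \textbf{Atiyah Lie 2-algebra} $\LL=\LL(\At(\PP))$ of \cite{HO}. For trivial $K$ it is $\LL(T\XX)$. For the tautological bundle over an action groupoid $K\ltimes M$, it is quasi-isomorphic to the Lie algebra $\fX(M)^K$ of invariant vector fields. Each open set $U\subseteq X$ has its own Lie 2-algebra $\LL(U)$.

A point $x\in X$ determines a compact isotropy group $G$, a normal representation $V=V^G\oplus V_1$ and a homomorphism $G\to K$. The number $k=\dim V^G$ is the dimension of the stratum through $x$. Let $\fz_x$ and $\fr_x$ be the kernel and the cokernel of the natural map $\fg^G\to\gl(V_1)^G\oplus\fk^G$. The \textbf{local algebra} at $x$ is the truncated Weil algebra
\[
\cW_x=W(\gl_k\oplus\fr_x\oplus\fz_x[1])/F^{k+1}.
\]
We write $\pi_t(A)$ for the dual of the space of degree $t$ generators in the minimal Sullivan model of an algebra $A$. Our first main result is the following.

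\begin{theorem*}
Let $\XX$ be a proper Lie groupoid.
\begin{enumerate}
\item The algebras $C(\LL(U))$ form a constructible cosheaf of commutative differential graded algebras on $X$, with costalk $\cW_x$ at $x$.
\item For every triangulation of $X$ compatible with the strata, $C(\LL)$ is the homotopy colimit of a diagram of local algebras, one for each simplex.
\item There is a convergent spectral sequence $H^s(X,\Pi_t)\Rightarrow\pi_{t-s}(C(\LL))$, where $\Pi_t$ is a constructible sheaf with stalks $\pi_t(\cW_x)$.
\item If $X$ is compact, then $C(\LL)$ has a minimal model of finite type. In particular, $H^q(\LL)$ is finite dimensional for every $q$.
\end{enumerate}
\end{theorem*}

In topological terms, $C(\LL)$ is the Sullivan model of the space of sections of a stratified bundle over $X$. Both the fiber and the order of truncation change from one stratum to the next. As a consequence, if $X$ is compact and $k$ is the least dimension of a stratum, then $H^q(\LL)=0$ for $0<q\leq k$, and $H^{k+1}(\LL)$ is the top homology of the $k$-dimensional strata with coefficients in invariant polynomials of degree $k+1$. See Corollary \ref{cor:first}.

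For orbifolds we also determine how the local algebras are glued. Every finite group $H$ has a twisted sector $\XX^H$, with de Rham algebra $\Omega_H$. We attach to it an explicit $\Omega_H$-algebra $\cW_H$, which classifies the connections on the tangent bundle whose curvature satisfies Bott's vanishing condition on that sector. These algebras form diagrams $\Omega_\bullet\to\cW_\bullet$ indexed by finite groups. Our second main result says that Chern-Weil theory generates the whole cochain algebra, and that Bott's condition is the only relation.

\begin{theorem*}
Let $\XX$ be a compact orbifold. For every commutative differential graded algebra $A$, the Chern-Weil map induces an equivalence of derived mapping spaces
\[
\Map\big(C(\LL(T\XX)),A\big)\simeq\Map_{\Omega_\bullet}\big(\cW_\bullet,A\otimes\Omega_\bullet\big).
\]
\end{theorem*}

For a manifold only the trivial group occurs, and one recovers Haefliger's model.

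We now comment on earlier work. Shapiro and Tang \cite{ST} computed the cohomology of \emph{formal} vector fields invariant under a finite group, for complex representations and for real representations of cyclic groups. Their reduction by the normal Euler field is used below. Formal vector fields extended by functions with values in a Lie algebra were treated by Hamasaki \cite{Ham} and Khoroshkin \cite{Kho}, and Proposition \ref{prop:weil} is a graded version of these computations. Abe and Fukui \cite{AF} determined first homology groups of equivariant diffeomorphism groups. The scaling argument of Section \ref{sec:local} comes from \cite{BS}, and the diagonal filtration of Section \ref{sec:global} goes back to Gelfand and Fuks. Local-to-global methods were developed for manifolds in \cite{Mia} and for smooth affine varieties in \cite{HK}. Our first theorem can be read as a formula for stratified factorization homology in the spirit of \cite{AFT}, although we do not use that theory. The universal property in the second theorem is modelled on Haefliger's algebra of a space of sections \cite{Hae82}.

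Two limitations should be stated. When the isotropy groups have positive dimension, we identify the local algebras and prove that they assemble to $C(\LL)$, but we give no closed formula for the gluing maps. Also, we work with continuous cochains and constant coefficients. This suffices to show that the continuous cohomology with coefficients in functions can be both much larger and much smaller than the de Rham cohomology (Remark \ref{rmk:deRham}), but we do not compute it in general.

The plan of the paper is the following. Section \ref{sec:background} collects the background material. Section \ref{sec:local} contains the local computation. In Section \ref{sec:global} we establish a Mayer-Vietoris property and prove the first main result, Theorem \ref{thm:main}. Section \ref{sec:orbifolds} is devoted to the second one, Theorem \ref{thm:orbifold}, and to examples.

\section{Background material}\label{sec:background}

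We work over $\R$. Manifolds are Hausdorff, second countable and of bounded dimension.

\subsection{Continuous cochains}

A \textbf{Fr\'echet Lie 2-algebra} is a differential graded Lie algebra $\fm=(\delta:\fm_{-1}\to\fm_0)$ whose terms are nuclear Fr\'echet spaces and whose operations are continuous. Its chain complex $T(\fm)$ is the sum of the completed graded symmetric powers of $\fm[1]$. The continuous dual $C(\fm)$ is a commutative differential graded algebra (cdga for short), with cohomology $H(\fm)$. Thus $C^q(\fm)$ is the sum, over $2a+b=q$, of the spaces of jointly continuous forms which are symmetric in $a$ arguments from $\fm_{-1}$ and alternating in $b$ arguments from $\fm_0$. For $E\in\fm_0$, Cartan's formula shows that the adjoint action $\Lie_E$ on $T(\fm)$ and $C(\fm)$ is continuously null-homotopic.

\begin{lemma}\label{lem:invariance}
If a continuous morphism $f:\fm\to\fm'$ is a quasi-isomorphism of the underlying complexes, then $f^*:C(\fm')\to C(\fm)$ is a quasi-isomorphism.
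\end{lemma}

\begin{proof}
The cone of $f$ is a bounded exact complex of nuclear Fr\'echet spaces. Its differentials are open onto their images, so it remains exact after completed tensor product with a Fr\'echet space and after passing to continuous duals \cite{Gro}. Hence the duals of the completed tensor powers of $f$ are quasi-isomorphisms, and so are their restrictions to graded symmetric forms. These are the graded pieces of $f^*$ for the filtration by the number of arguments, which is finite in each degree.
\end{proof}

We say that $\fl$ has the \textbf{K\"unneth property} if the product
\[
C(\fl)\otimes C(\fm)\to C(\fl\oplus\fm)
\]
is a quasi-isomorphism for every Fr\'echet Lie 2-algebra $\fm$, the tensor product being the algebraic one. By Lemma \ref{lem:invariance}, this property is invariant under continuous quasi-isomorphisms.

\subsection{Cosheaves of algebras}

Colimits and mapping spaces of cdgas are understood in the homotopical sense. In particular, a pushout is a derived tensor product and is computed by the two-sided bar construction. A \textbf{cosheaf} on a space $X$ is a covariant functor $\cA$ from open sets to cdgas such that $\cA(\emptyset)\simeq\R$, directed unions are sent to colimits, and
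\begin{equation}\label{eq:MV}
\cA(U_0)\otimes^{L}_{\cA(U_0\cap U_1)}\cA(U_1)\to\cA(U_0\cup U_1)
\end{equation}
is a quasi-isomorphism for all $U_0,U_1$. These conditions imply descent for finite covers by induction, and then for all open covers.

We use the following facts from rational homotopy theory \cite{BG,FHT}. The functor $Q$ of derived indecomposables, from augmented cdgas to complexes, preserves colimits. If $A$ is non-negatively graded with $H^0(A)=\R$, then $H^t(QA)$ is the space of degree $t$ generators of its minimal model, and we set $\pi_t(A)=H^t(QA)^*$. A map between such algebras is a quasi-isomorphism if and only if it induces isomorphisms on all $\pi_t$.

\subsection{Proper Lie groupoids}

Let $\XX=(X_1\rightrightarrows X_0)$ be a proper Lie groupoid with orbit space $X$. For $U\subseteq X$ open, $\XX|_U$ is the restriction to the preimage of $U$.

\begin{definition}
A \textbf{chart} is an open set $U\subseteq X$ with a Morita equivalence between $\XX|_U$ and $G\ltimes B$. Here $G$ is a compact Lie group and $B$ is an invariant open subset of an orthogonal representation $V$, star-shaped with respect to the origin. The image of the origin is the \textbf{center} of the chart. We write $V=V_0\oplus V_1$ with $V_0=V^G$ and $V_1=V_0^\perp$.
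\end{definition}

By the linearization theorem, every point is the center of a chart, see \cite{CS}. The space $X$ is locally compact and metrizable, and it admits partitions of unity by invariant smooth functions. It has a canonical stratification, in which the stratum through the center of a chart is locally $B\cap V_0$ \cite{PPT,CM}. There is a locally finite triangulation of $X$ compatible with the strata \cite[Cor. 7.2]{PPT}.

If $v=v_0+v_1\in B$ has $v_1\neq0$, then the slice at $v$ is a subspace of $V$ whose fixed part contains $V_0\oplus\R v_1$. Hence the number
\[
n(x)=\dim V_1,
\]
computed in a chart centered at $x$, is strictly smaller at the points of $B\setminus V_0$ than at the center, while the dimension of the stratum is strictly larger.

\subsection{The Atiyah Lie 2-algebra}

Fix a compact Lie group $K$ and a principal $K$-bundle $P_0\to X_0$ with a commuting action of $\XX$. Let $\PP=X_1\ltimes P_0$ be the action groupoid, with Lie algebroid $A_{\PP}$. The \textbf{Atiyah Lie 2-algebra} is the crossed module
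\[
\LL=\big(\Gamma(A_{\PP})^K\to\fX_{mult}(\PP)^K\big),\qquad\delta a=a^r-a^l,
\]
in which a multiplicative vector field $\xi$ acts by $a\mapsto[\xi,a^r]|_{P_0}$, see \cite{OW,HO}. With the $C^\infty$ topology it is a Fr\'echet Lie 2-algebra. Restriction to $\XX|_U$ defines a sheaf $U\mapsto\LL(U)$ on $X$. Its terms are modules over the invariant smooth functions, and its operations do not increase supports in $X$. We set
\[
\cA(U)=C(\LL(U)).
\]
This is a covariant functor with values in augmented cdgas, and $\cA^0(U)=\R$.

Given $G\ltimes B$ and a homomorphism $\phi:G\to K$, consider the \textbf{local model}
\[
\fl(B)=\Big(C^\infty(B,\fg)^G\xrightarrow{\ \delta\ }\big(\fX(B)\ltimes C^\infty(B,\fk)\big)^G\Big).
\]
Here $\delta$ is the infinitesimal action of $G$ on $B\times K$, and the degree zero part acts on $C^\infty(B,\fg)^G$ by differentiation along its component in $\fX(B)$.

\begin{lemma}\label{lem:model}
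For every chart $U$ there are a homomorphism $\phi:G\to K$ and a zig-zag of continuous quasi-isomorphisms between $\LL(U')$ and $\fl(B')$, natural in the open subset $U'=B'/G$ of $U$.
\end{lemma}

\begin{proof}
Ortiz and Waldron \cite{OW} prove that a Morita map of LA-groupoids which is surjective on objects induces quasi-isomorphisms from the Lie 2-algebra of projectable sections to the Lie 2-algebras of sections of its source and target. Present the Morita equivalence by a span of Morita maps which are surjective submersions on objects, and apply this to the Atiyah LA-groupoids. The projectable sections form a closed subspace, and both maps are continuous and compatible with restriction. So we may assume that $\XX=G\ltimes B$. Radial parallel transport for an invariant connection identifies $P_0$ with $N=B\times K$, where $G$ acts on $K$ through some $\phi$.

A multiplicative vector field on $G\ltimes N$ is a pair $(\xi,\psi)$, with $\xi\in\fX(N)$ and $\psi\in C^\infty(G\times N,\fg)$, such that
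\[
\psi(gh,n)=\psi(g,hn)+\Ad_g\psi(h,n),\qquad\xi(gn)=g_*\xi(n)+\psi(g,n)\cdot gn.
\]
The element $\delta a$ has $\psi(g,n)=a(gn)-\Ad_ga(n)$. Every cocycle $\psi$ is of this form, with $a(n)=\int_G\psi(g,g^{-1}n)\,dg$. Therefore the equivariant maps $a$ and the pairs $(\xi,0)$ form a Lie 2-subalgebra with acyclic quotient complex. All of this commutes with $K$, and the $K$-invariant part of the subalgebra is $\fl(B)$. The same argument applies to every $B'$.
\end{proof}

\begin{example}[\textbf{Invariant vector fields}]\label{ex:invariant}
Let $K$ act on $M$, and let $P_0=M\times K$ be the tautological bundle over $\XX=K\ltimes M$. The averaging argument above replaces $\LL$ by $C^\infty(P_0,\fk)^{K\times K}\to\fX(P_0)^{K\times K}$. This map is injective with cokernel $\fX(M)^K$. Hence $C(\LL)\simeq C(\fX(M)^K)$.
\end{example}

\section{The local computation}\label{sec:local}

\subsection{Truncated Weil algebras}

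Let $\fb$ be a finite dimensional graded Lie algebra in degrees $-1$ and $0$. Its \textbf{Weil algebra} $W(\fb)$ is the acyclic cdga freely generated by the generators $\omega^\alpha$ of $C(\fb)$ and their differentials. The \textbf{curvatures} are the elements $\kappa^\alpha=d\omega^\alpha-d_{C(\fb)}\omega^\alpha$. The products of $j$ curvatures generate a differential ideal $F^j$.

Let $\cO_k$ be the ring of formal power series in $k$ variables.

\begin{proposition}\label{prop:weil}
Let $\fc$ be a finite dimensional graded Lie algebra in degrees $-1$ and $0$, and put $\fb=\gl_k\oplus\fc$. The projection of $\fw_k\ltimes(\cO_k\otimes\fc)$ onto the linear vector fields and the constant functions induces a quasi-isomorphism
\[
W(\fb)/F^{k+1}\to C\big(\fw_k\ltimes(\cO_k\otimes\fc)\big).
\]
\end{proposition}

\begin{proof}
As a graded algebra the target is $C(\fb)\otimes M$, where $M$ is freely generated by the remaining Taylor coefficients. These are the constant terms $\theta^l$ of a vector field, its coefficients $\eta^i_J$ with $|J|\geq2$, and the coefficients $\eta^\alpha_J$ of a $\fc$-valued function with $|J|\geq1$. The lower multi-index $J$ is symmetric. With suitable normalizations, the curvatures are sent to
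\begin{equation}\label{eq:curv}
\kappa^i_j=\sum_l\theta^l\eta^i_{jl},\qquad\kappa^\alpha=\sum_l\theta^l\eta^\alpha_l.
\end{equation}
There are $k$ odd elements $\theta^l$, so $F^{k+1}$ is sent to zero.

Let $S$ be the free graded commutative algebra on the curvatures, truncated above polynomial degree $k$. Filter the target by word length in $M$, and the source by twice the polynomial degree in $S$. The associated graded map is $C(\fb,S)\to C(\fb,M)$. Both $S$ and $M$ are sums of finite dimensional simple $\gl_k$-modules. The non-trivial ones have no $\gl_k$-cohomology, and $\fc$ commutes with $\gl_k$. It is therefore enough to prove that $S^{\gl_k}\to M^{\gl_k}$ is bijective.

By the first fundamental theorem of invariant theory, $M^{\gl_k}$ is spanned by complete contractions of the Latin indices. Consider a non-zero contraction with $p$ factors $\theta$ and $m$ factors $\eta$. Each $\eta$ has at least one more lower than upper Latin index, so $p\geq m$. Since the $\theta^l$ anticommute, at most one of them is contracted with any given $\eta$, so $p\leq m$. Hence every $\eta$ is of the form $\eta^i_{jl}$ or $\eta^\alpha_l$, and is contracted with exactly one $\theta$. By \eqref{eq:curv}, the map is surjective.

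For injectivity, suppose that $\sum_\lambda P_\lambda Q_\lambda$ is sent to zero. We may assume that the $P_\lambda$ are invariant polynomials of degree $p'$ in the $\kappa^i_j$, that the $Q_\lambda$ are linearly independent polynomials of degree $p''$ in the $\kappa^\alpha$, and that $p'+p''\leq k$. Set to zero all $\eta^i_{jl}$ having an index greater than $p'$, and all $\eta^\alpha_l$ with $l\leq p'$. The images of the $P_\lambda$ and of the $Q_\lambda$ now involve disjoint sets of variables. Those of the $Q_\lambda$ remain independent, because the coefficient of $\theta^{p'+1}\cdots\theta^{p'+p''}$ is the polarization of $Q_\lambda$. So each $P_\lambda$ is sent to zero in $C(\fw_{p'})$. By the theorem of Gelfand and Fuks \cite[\S2.2]{Fuks}, the Chern monomials of weight $p'$ are independent in $C(\fw_{p'})$. They span the invariant polynomials of degree $p'$ on $\gl_k$, and so $P_\lambda=0$.
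\end{proof}

\subsection{The local algebras}

Let $x$ be the center of a chart and put $k=\dim V_0$. The infinitesimal action defines a map
\[
\fa_x=\big(\fg^G\to\gl(V_1)^G\oplus\fk^G\big)
\]
with central image. We regard it as a Lie 2-algebra in which the degree zero part acts trivially on $\fg^G$. Let $\fz_x$ be its kernel and $\fr_x$ its cokernel. The Lie algebra $\gl(V_1)^G$ is a sum of general linear algebras over $\R$, $\mathbb C$ and $\mathbb H$, so $\fr_x$ is reductive.

\begin{definition}
The \textbf{local algebra} at $x$ is $\cW_x=W(\gl_k\oplus\fr_x\oplus\fz_x[1])/F^{k+1}$.
\end{definition}

\begin{lemma}\label{lem:connectivity}
Each $\pi_t(\cW_x)$ is finite dimensional, and it vanishes for $t\leq2k$. The space $\pi_{2k+1}(\cW_x)$ is dual to $H^{2k+1}(\cW_x)$, which is the space of invariant polynomials of degree $k+1$ on $\gl_k\oplus\fr_x$.
\end{lemma}

\begin{proof}
The Weil algebra is acyclic, so $H^q(\cW_x)\cong H^{q+1}(F^{k+1})$ for $q>0$. The ideal $F^{k+1}$ starts in degree $2k+2$, where its cocycles are the invariant polynomials in question. For $k\geq1$ the algebra $\cW_x$ is thus $2k$-connected, hence simply connected, and of finite type. The claims follow in this case. For $k=0$ it is $C(\fr_x)\otimes C(\fz_x[1])$. As $\fr_x$ is reductive, its minimal model is finitely generated with zero differential.
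\end{proof}

\subsection{Reduction by Euler fields}

Let $\hat\fl$ be the Lie 2-algebra of Taylor series at the origin of elements of $\fl(B)$.

\begin{theorem}\label{thm:local}
There are quasi-isomorphisms of cdgas
\[
\cW_x\to C(\hat\fl)\to C(\fl(B)),
\]
the second of which is induced by Taylor expansion. Moreover, $\fl(B)$ has the K\"unneth property.
\end{theorem}

\begin{proof}
The Euler field $E$ of $V$ belongs to $\fl(B)$. For $0<t\leq1$, let $s_t$ be the endomorphism of $\fl(B)$ given by $\xi\mapsto t^{-1}\xi(t\,\cdot)$ on vector fields and by $f\mapsto f(t\,\cdot)$ on functions. On the chain complex $T=T(\fl(B))$ we have $t\frac{d}{dt}s_t=\Lie_Es_t$.

By averaging, chains with $p$ arguments form a direct summand of a space of vector valued smooth functions on $B^p$. In a component with $b$ vector field arguments, a monomial of degree $j$ has $\Lie_E$-weight $j-b$. Taylor expansion gives a topological direct sum of complexes
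\[
T=T^{<0}\oplus T^0\oplus T^{>0}.
\]
The first two summands consist of the polynomial chains of negative weight and of weight zero. They are finite dimensional in each degree. The third consists of the chains whose Taylor series contains only positive weights.

The operator $\Lie_E$ is invertible on $T^{<0}$. On $T^{>0}$ we have $s_t=O(t)$ in the $C^\infty$ topology by Taylor's formula, so $\int_0^1s_t\,dt/t$ is a continuous inverse of $\Lie_E$. As $\Lie_E$ is null-homotopic, both complexes are continuously contractible. Hence $T$ is continuously homotopy equivalent to $T^0$. This equivalence survives completed tensor product with any $T(\fm)$, which proves the K\"unneth property. The dual of $T^0$ is the weight zero part of $C(\hat\fl)$, and the other weight spaces of $C(\hat\fl)$ are acyclic. So the second map is a quasi-isomorphism.

Now use the Euler field $E_1$ of $V_1$. An element of negative $E_1$-weight would be a vector field $f(v_0)\partial_{v_1}$, and no such field is invariant, since $V_1^G=0$. All weights of $\hat\fl$ are therefore non-negative, and the projection onto the weight zero part
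\[
\fl^0=\fw_k\ltimes(\cO_k\otimes\fa_x)
\]
is a morphism. It identifies $C(\fl^0)$ with the $E_1$-weight zero part of $C(\hat\fl)$, so it induces a quasi-isomorphism. Finally, a linear retraction $\fg^G\to\fz_x$ defines a quasi-isomorphism of Lie 2-algebras $\fa_x\to\fr_x\oplus\fz_x[1]$. We conclude by Lemma \ref{lem:invariance} and Proposition \ref{prop:weil}.
\end{proof}

\section{The Bott-Segal theorem for proper stacks}\label{sec:global}

\subsection{The Mayer-Vietoris property}

Let $Z$ be a finite disjoint union of open subsets of $X$, and let $\LL(Z)$ be the corresponding direct sum. A continuous form $c$ with $p$ arguments in $\LL(Z)$ has a \textbf{support} in $Z^p$. Its complement is the union of the open boxes $N_1\times\dots\times N_p$ such that $c$ vanishes whenever the $i$-th argument is supported in $N_i$ for every $i$. We allow further arguments from an auxiliary Fr\'echet Lie 2-algebra $\fm$, which are not counted. By continuity, supports are compact. By using cut-off functions, the forms supported in an open box are identified with the continuous forms on $\LL(N_1)\times\dots\times\LL(N_p)$. In particular,
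\begin{equation}\label{eq:directed}
C\big(\LL(\textstyle\bigcup_iU_i)\oplus\fm\big)=\varinjlim C(\LL(U_i)\oplus\fm)
\end{equation}
for every directed family of open sets.

Let $U_0,U_1\subseteq X$ be open and put $Z_{-1}=U_0\cup U_1$. Write $\Delta^1_s$ for the set of monotone maps $[s]\to[1]$, with constant maps $\mathbf0$ and $\mathbf1$. We define a simplicial space over $Z_{-1}$ by
\[
Z_s=\{(x,t)\in Z_{-1}\times\Delta^1_s:\ t=\mathbf0\text{ if }x\notin U_1,\ \ t=\mathbf1\text{ if }x\notin U_0\}.
\]
Thus $Z_s$ is the disjoint union of $U_0$, $U_1$ and $s$ copies of $U_0\cap U_1$.

\begin{proposition}\label{prop:MV}
For every $\fm$, the augmentation from the direct sum total complex of the simplicial cdga $C(\LL(Z_\bullet)\oplus\fm)$ to $C(\LL(Z_{-1})\oplus\fm)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The complex is unbounded in both the simplicial and the cochain direction, so exactness of its rows is not enough. We use the diagonal filtration. Let $D_j$ consist of the cochains whose support contains only tuples with at most $j$ distinct entries in $Z_s$. The support of $dc$ is obtained from that of $c$ by at most repeating an entry, so $D_j$ is a subcomplex. It is preserved by the simplicial operators and the augmentation, and the union of all $D_j$ is the whole complex. Thus it suffices to prove two facts for fixed $j$.

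\emph{The normalized complex of $D_j$ vanishes in simplicial degrees $s>j$.} The space $Z_s^p$ is a disjoint union of pieces labelled by $t\in(\Delta^1_s)^p$. A piece contributes to $D_j$ only if $t$ has at most $j$ distinct entries. For $s>j$, one of the $s$ non-constant elements of $\Delta^1_s$ is then missing from $t$. So $t$ is a degeneracy of some $t'$, and this degeneracy identifies the contributions of $t'$ and $t$.

\emph{The augmented simplicial rows of $D_j$ are exact.} Fix the number $p$ of arguments. By averaging over the symmetric group, we may disregard the symmetry conditions. Call an open box $N=N_1\times\dots\times N_p\subseteq Z_{-1}^p$ \emph{small} if there are labels $\epsilon_i\in\{0,1\}$ with $N_i\subseteq U_{\epsilon_i}$, such that $\epsilon_i=\epsilon_l$ whenever $N_i$ meets $N_l$. Small boxes cover $Z_{-1}^p$. Multiplying the arguments by invariant functions on $Z_{-1}$ commutes with the simplicial operators and does not increase supports. A sufficiently fine partition of unity therefore writes any cycle as a finite sum of cycles, each supported over a small box.

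Over a small box there are two simplicial homotopies of $\prod_iZ_\bullet|_{N_i}$, with parameter $r\in\Delta^1_s$. The first is $(x,t)\mapsto(x,\min(t,r))$ in the slots with label $0$, and the identity in the others. The second is $(x,t)\mapsto(x,\max(t,r))$ in the slots with label $1$, and the identity in the others. They are well defined because $N_i\subseteq U_{\epsilon_i}$. Together they deform $\prod_iZ_\bullet|_{N_i}$, over $N$, onto a constant copy of $N$. Equal entries of a tuple occupy slots with the same label, so they remain equal. Hence both homotopies preserve $D_j$, and the augmented row supported over $N$ is contractible.

The normalized double complex of $D_j$ thus has finitely many columns and exact augmented rows. So its augmentation is a quasi-isomorphism, and the result follows by taking the union over $j$.
\end{proof}

\subsection{An induction principle}

Intersections of charts need not be charts. The next lemma takes the place of a good cover.

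\begin{lemma}\label{lem:induction}
Let $\cP$ be a family of open subsets of $X$ which contains $\emptyset$ and all charts, is closed under increasing unions, and contains $U_0\cup U_1$ whenever it contains $U_0$, $U_1$ and $U_0\cap U_1$. Then $\cP$ contains every open set.
\end{lemma}

\begin{proof}
Note first that if a subfamily of $\cP$ is closed under finite intersections, then all countable unions of its members lie in $\cP$. We show by induction on $m\geq-1$ that $\cP$ contains every open set on which $n(x)\leq m$. The case $m=-1$ is trivial. For the inductive step, by the previous remark it suffices to treat an open subset $U$ of a chart with $\dim V_1\leq m$. We identify $U$ with an invariant open subset of $V$.

Let $O=U\cap V_0$. Choose a positive smooth function $r$ on $O$ such that
\[
N=\{v_0+v_1:\ v_0\in O,\ |v_1|<r(v_0)\}
\]
is contained in $U$. Over a non-empty convex open set $O'\subseteq O$, the tube $N$ is equivariantly diffeomorphic to the product of $O'$ with a ball in $V_1$, so it is a chart. Convex sets are closed under intersections, and therefore $N\in\cP$. The sets $U\setminus V_0$ and $N\setminus V_0$ lie in $\cP$ by induction. Hence so does $U=N\cup(U\setminus V_0)$.
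\end{proof}

\subsection{The main theorem}

Let $\Pi_t$ be the sheaf on $X$ associated with the presheaf $U\mapsto\pi_t(\cA(U))$.

\begin{theorem}\label{thm:main}
Let $\LL$ be the Atiyah Lie 2-algebra of a principal bundle with compact structure group over a proper Lie groupoid.
\begin{enumerate}
\item The functor $\cA$ is a cosheaf, and $\cA(U)\simeq\cW_x$ for every chart $U$ with center $x$. The sheaf $\Pi_t$ is locally constant on each stratum, with stalks $\pi_t(\cW_x)$.
\item Fix a triangulation compatible with the strata, and let $\St(\sigma)$ be the open star of a simplex $\sigma$. Then $\cA(\St(\sigma))\simeq\cW_x$ for $x$ in the interior of $\sigma$, and
\[
\hocolim_\sigma\cA(\St(\sigma))\to C(\LL)
\]
is a quasi-isomorphism.
\item There is a convergent spectral sequence $E_2^{s,t}=H^s(X,\Pi_t)\Rightarrow\pi_{t-s}(C(\LL))$.
\item If $X$ is compact, then all $\pi_q(C(\LL))$ and all $H^q(\LL)$ are finite dimensional.
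\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cP$ be the family of open sets $U$ for which $\LL(U)$ has the K\"unneth property. It contains the charts, by Lemma \ref{lem:model} and Theorem \ref{thm:local}. It is closed under increasing unions, by \eqref{eq:directed}. If $U_0$, $U_1$ and $U_0\cap U_1$ lie in $\cP$, then the product
\[
\cA(U_0)\otimes\cA(U_0\cap U_1)^{\otimes s}\otimes\cA(U_1)\otimes C(\fm)\to C(\LL(Z_s)\oplus\fm)
\]
is a quasi-isomorphism for every $s$, compatible with the simplicial operators. Proposition \ref{prop:MV} gives a quasi-isomorphism
\[
\big(\cA(U_0)\otimes^L_{\cA(U_0\cap U_1)}\cA(U_1)\big)\otimes C(\fm)\to C(\LL(U_0\cup U_1)\oplus\fm).
\]
The case $\fm=0$ is \eqref{eq:MV}, and the general case then shows that $U_0\cup U_1\in\cP$. By Lemma \ref{lem:induction}, $\cP$ contains all open sets. So \eqref{eq:MV} always holds, and by \eqref{eq:directed} the functor $\cA$ is a cosheaf.

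Its value on a chart is given by Lemma \ref{lem:model} and Theorem \ref{thm:local}. Take a chart in which $B$ is a ball, a point $v\in B\cap V_0$ and a ball $B'\subseteq B$ centered at $v$. Both balls are star-shaped with respect to $v$, and translation by $v$ preserves the local model. By Theorem \ref{thm:local}, the cochains on Taylor series at $v$ map quasi-isomorphically to both $C(\fl(B'))$ and $C(\fl(B))$. Hence $\pi_t(\cA(B/G))$ maps isomorphically onto the stalk of $\Pi_t$ at every such $v$. This proves (1).

Since $Q$ preserves colimits, $\Pi(U)=(Q\cA(U))^*$ is a sheaf with values in the derived $\infty$-category of vector spaces. Its homology sheaves are the $\Pi_t$. Every open $U\subseteq X$ is paracompact of finite covering dimension, so Postnikov towers of sheaves on it converge \cite[7.2.1.10 and 7.2.3.6]{Lurie}. We obtain spectral sequences
\[
H^s(U,\Pi_t)\Rightarrow\pi_{t-s}(\cA(U)),
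\]
concentrated in $0\leq s\leq\dim X$. This proves (3).

The sheaves $\Pi_t$ are constant on open simplices. So their higher cohomology on $\St(\sigma)$ vanishes, and their sections over $\St(\sigma)$ are the stalks at any interior point $x$ of $\sigma$ \cite[Prop. 8.1.4]{KS}. For a chart $U\subseteq\St(\sigma)$ given by a small ball centered at $x$, the map $\cA(U)\to\cA(\St(\sigma))$ therefore induces isomorphisms on all $\pi_t$. Hence it is a quasi-isomorphism. The non-empty finite intersections of stars of vertices are the sets $\St(\sigma)$, and (2) follows from descent for this cover.

If $X$ is compact, then the triangulation is finite. By Lemma \ref{lem:connectivity} each $H^s(X,\Pi_t)$ is finite dimensional, and by (3) so is each $\pi_q(C(\LL))$. The minimal model thus has finitely many generators in each degree, all of positive degree. So it is finite dimensional in each degree, which proves (4).
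\end{proof}

\begin{remark}
By (1), the spatial realizations $\Map(\cA(U),\R)$ form a constructible sheaf of spaces on $X$, whose stalk at $x$ is the realization of $\cW_x$. Its space of global sections is the realization of $C(\LL)$. This is the stratified form of the space of sections of Bott-Segal and Haefliger.
\end{remark}

\begin{corollary}\label{cor:first}
Suppose that $X$ is compact. Let $k$ be the least dimension of a stratum and $\Sigma$ the union of the strata of dimension $k$. Then $H^q(\LL)=0$ for $0<q\leq k$, and
\[
H^{k+1}(\LL)\cong H_k(\Sigma,\mathcal I).
\]
Here $\mathcal I$ is the local system $x\mapsto H^{2k+1}(\cW_x)$ of invariant polynomials of degree $k+1$ on $\gl_k\oplus\fr_x$.
\end{corollary}

\begin{proof}
The set $\Sigma$ is closed, so there is an exact triangle
\begin{equation}\label{eq:triangle}
\RG_c(X\setminus\Sigma,\Pi)\to\Pi(X)\to\RG(\Sigma,\Pi).
\end{equation}
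For a stratum $S$ of dimension $j$, Lemma \ref{lem:connectivity} shows that $H^s_c(S,\Pi_t)$ vanishes unless $s\leq j$ and $t\geq2j+1$. Hence the first term has homology only in degrees $\geq k+2$. The last term has homology only in degrees $\geq k+1$, and in degree $k+1$ it is $H^k(\Sigma,\mathcal I^*)$. So the minimal model of $C(\LL)$ has no generators below degree $k+1$, and its generators of degree $k+1$ form the space $H_k(\Sigma,\mathcal I)$. For $k\geq1$ they are closed for degree reasons. For $k=0$ they are closed because they are the images of classes in the groups $H^1(\cW_x)$, $x\in\Sigma$.
\end{proof}

By Example \ref{ex:invariant}, Theorem \ref{thm:main} and Corollary \ref{cor:first} apply to $\fX(M)^K$ for every action of a compact Lie group $K$ on a closed manifold $M$.

\section{The Chern-Weil model for orbifolds}\label{sec:orbifolds}

In this section $\XX$ is a proper \'etale Lie groupoid with compact orbit space, and $K$ is trivial. Thus $\LL$ is the Lie algebra of invariant vector fields on $X_0$. We fix an invariant Riemannian metric, with Levi-Civita connection $\nabla$ and curvature $R$.

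\subsection{Sectors and Bott connections}

Let $\Orb$ be the category of finite groups and conjugacy classes of injective homomorphisms. For $H\in\Orb$, the \textbf{sector} $\XX^H$ is the \'etale groupoid whose objects are pairs $(y,\varphi)$, where $y\in X_0$ and $\varphi$ is an injection of $H$ into the isotropy group at $y$. Its arrows are those of $\XX$, acting on $\varphi$ by conjugation; compare \cite{FS}. In a chart, it is the action groupoid of $G$ on $\coprod_\varphi B^{\varphi(H)}$. Let $k_H$ be its dimension, which is locally constant, and let $\Omega_H$ be its algebra of invariant forms. An injection $H\to H'$ induces $\XX^{H'}\to\XX^H$, and the resulting map $\Omega_H\to\Omega_{H'}$ depends only on its conjugacy class.

The tangent bundle of $X_0$ pulls back to a bundle with connection $\nabla$ over $\XX^H$, on which $H$ acts fiberwise. Let $\fe_H$ be its bundle of $H$-equivariant endomorphisms.

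\begin{definition}
The algebra $\cW_H$ consists of the invariant forms on $\XX^H$ with values in $\wedge\fe_H^*\otimes S^{\leq k_H}\fe_H^*$. It has tautological $\fe_H$-valued elements $a$ of degree 1 and $\Theta$ of degree 2, and its differential is determined by
\[
d_\nabla a=\Theta-R-\tfrac12[a,a],\qquad d_\nabla\Theta=-[a,\Theta].
\]
\end{definition}

So $\cW_H$ carries the universal \textbf{Bott connection}: an $H$-equivariant connection $\nabla+a$ with curvature $\Theta$, such that every product of $k_H+1$ entries of $\Theta$ vanishes. For $H\to H'$ we have $\fe_{H'}\subseteq\fe_H$ and $k_{H'}\leq k_H$. Restriction therefore makes $\Omega_\bullet\to\cW_\bullet$ a map of diagrams of cdgas indexed by $\Orb$.

\begin{lemma}\label{lem:small}
Over a connected component of $\XX^H$, let $c_1,\dots,c_m$ be homogeneous free generators of the invariant polynomials on the fiber of $\fe_H$. There is a quasi-isomorphism of $\Omega_H$-algebras
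\[
\Omega_H\otimes\wedge(u_1,\dots,u_m)\otimes\R[c_1,\dots,c_m]/(\mathrm{weight}>k_H)\to\cW_H,
\]
where $du_i=c_i-c_i(R)$ and the weight is the polynomial degree on $\fe_H$. In particular, if $x$ has isotropy group $G$, then evaluation at $(x,\mathrm{id})\in\XX^G$ gives $\R\otimes^L_{\Omega_G}\cW_G\simeq\cW_x$.
\end{lemma}

\begin{proof}
The structure group $GL(V)^H$ of $\fe_H$ has connected complexification, so it fixes the polynomials $c_i$. Send $c_i$ to $c_i(\Theta)$, and $u_i$ to the Chern-Simons form of the pair $(\nabla+a,\nabla)$. Filter by form degree. The associated graded map is a map of complexes of vector bundles, and on each fiber it is a quasi-isomorphism by Cartan's transgression theorem for reductive Lie algebras \cite{GHV}. This proves the first claim. The source is semifree over $\Omega_H$, so the derived fiber of $\cW_H$ is its ordinary fiber. At $(x,\mathrm{id})$ this is $\cW_x$, since $\gl(V)^G=\gl_k\oplus\fr_x$ and $\fz_x=0$.
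\end{proof}

\subsection{The Chern-Weil map}

For $U\subseteq X$ open, let $U^H$ be the orbit space of the part of $\XX^H$ lying over $U$, and let $\Omega_H(U)$ be the algebra of invariant forms on that part. For $U'\subseteq U$, let $C(\LL(U),\Omega_H(U'))$ be the cdga of continuous cochains with values in $\Omega_H(U')$, on which $\LL(U)$ acts trivially.

\begin{proposition}\label{prop:cw}
The formula $a(\xi)=-\nabla\xi$ defines maps of diagrams under $\Omega_\bullet$,
\[
cw:\cW_\bullet\to C(\LL(U),\Omega_\bullet(U')),
\]
which are compatible with shrinking $U'$ and enlarging $U$.
\end{proposition}

\begin{proof}
An invariant vector field $\xi$ is tangent to every sector $N$, and $\nabla\xi$ commutes with $H$. The target is the cochain algebra of the product Lie algebroid $\LL(U)\times TN$. On this algebroid, $\nabla+a$ is a connection on the pullback of $TX_0$. As $\nabla$ is torsion free, $\nabla_\xi+a(\xi)=\Lie_\xi$. Hence the curvature $\Theta$ vanishes on any two sections of the form $(\xi,\xi|_N)$. In local coordinates $y^1,\dots,y^{k_H}$ on $N$, its entries therefore lie in the ideal generated by the $k_H$ odd elements $dy^i-\xi^i$. So $\nabla+a$ is a Bott connection, which defines $cw$. The compatibilities are immediate from the formula.
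\end{proof}

For a cdga $A$, let $A_U$ be the diagram $H\mapsto\RG(U^H,A)$ of cochains with constant coefficients in $A$. By de Rham's theorem it is a diagram under $\Omega_\bullet$. The spaces $U^H$ are polyhedra, so $A\mapsto A_U$ is a diagram of cotensors with spaces. It preserves limits and has a left adjoint. Hence there is a cdga $\cS(U)$, the \textbf{algebra of sections} of $\cW_\bullet$ over $U$, with
\[
\Map(\cS(U),A)\simeq\Map_{\Omega_\bullet}(\cW_\bullet,A_U)
\]
naturally in $A$ and $U$. Since $U\mapsto A_U$ is a sheaf, $\cS$ is a cosheaf.

The radial homotopy operator is continuous and equivariant. So the cochains on $\LL(U)$ with values in invariant forms give a fine resolution of the constant sheaf $\cA(U)$ on each $X^H$. Therefore $C(\LL(U),\Omega_\bullet(U'))\simeq\cA(U)_{U'}$, naturally in the pair $U'\subseteq U$. Proposition \ref{prop:cw} now gives a coherent family of maps $\cS(U')\to\cA(U)$, that is, a natural transformation $cw:\cS\to\cA$.

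\begin{theorem}\label{thm:orbifold}
The map $cw:\cS(U)\to C(\LL(U))$ is a quasi-isomorphism for every open set $U$. In particular, for every cdga $A$,
\[
\Map(C(\LL),A)\simeq\Map_{\Omega_\bullet}(\cW_\bullet,A\otimes\Omega_\bullet).
\]
\end{theorem}

\begin{proof}
Both sides are cosheaves, the target by Theorem \ref{thm:main}. By Lemma \ref{lem:induction} we may assume that $U$ is a chart, with center $x$ and group $G$. Then
\[
U^H=\Big(\coprod_{\varphi:H\hookrightarrow G}B^{\varphi(H)}\Big)\Big/G.
\]
The inclusion of the origins is a homotopy equivalence $\Orb(H,G)\to U^H$, natural in $H$. So $A_U$ is the diagram $H\mapsto A^{\Orb(H,G)}$, which is the value at $A$ of the right adjoint to evaluation at $G$. Its structure map is adjoint to the evaluation $\Omega_G\to\R$ at $(x,\mathrm{id})$. It follows that
\[
\Map_{\Omega_\bullet}(\cW_\bullet,A_U)\simeq\Map_{\Omega_G}(\cW_G,A)\simeq\Map(\R\otimes^L_{\Omega_G}\cW_G,A).
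\]
By Lemma \ref{lem:small} we get $\cS(U)\simeq\cW_x$. Under this identification, $cw$ is the map out of the truncated Weil algebra determined by $\xi\mapsto-\nabla\xi(x)$.

This map factors as $\cW_x\to C(\hat\fl)\to\cA(U)$, where $\hat\fl$ is the Lie algebra of infinite jets at $x$ of invariant vector fields. The second arrow is a quasi-isomorphism by Theorem \ref{thm:local}. In normal coordinates at $x$, the first arrow is induced by the projection onto linear vector fields, a matrix $M$ being identified with the field $v\mapsto-Mv$. So it is the quasi-isomorphism constructed in the same theorem. This proves the first claim. The second is the case $U=X$, where $A_X\simeq A\otimes\Omega_\bullet$ because the spaces $X^H$ are compact polyhedra.
\end{proof}

\subsection{Examples}

In the following examples $K$ is trivial.

\begin{example}[\textbf{Classifying stacks}]\label{ex:BG}
For a compact Lie group $G$ and $\XX=(G\rightrightarrows*)$, we have $k=0$, $\fr_x=0$ and $\fz_x=\fg^G$. So $H(\LL)$ is the polynomial algebra on $(\fg^G)^*$, placed in degree 2.
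\end{example}

\begin{example}[\textbf{Cohomogeneity one}]\label{ex:interval}
Let $\XX=O(n)\ltimes S^n$ with $n\geq1$, so that $X$ is an interval. The local algebras are equivalent to $\wedge(x_1)$ and $\wedge(x_1')$ at the endpoints, and to $\wedge(x_3)$ in the interior, where subscripts denote degrees. The gluing maps are null-homotopic for degree reasons. Hence \eqref{eq:MV} gives
\[
H(\LL)\cong\wedge(x_1,x_1')\otimes\R[y_2].
\]
\end{example}

\begin{example}[\textbf{Surfaces with cone points}]
Let $\XX$ be a closed connected oriented surface of genus $g$ with $r\geq1$ cone points, of which $r_2$ have order two. At a cone point, $\cW_x$ is $C(\gl_2)$ if the order is two, and $C(\mathbb C)$ otherwise. Put $\rho_t=\dim\pi_t(W(\gl_2)/F^3)$. The reduced cohomology of this algebra lies in degrees 5, 7 and 8, and has dimension two in degree 5 \cite{Fuks}. So $\rho_5=2$, while $\rho_t=0$ for $t\leq4$ and for $t=6$.

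The forms $c_i(R)$ vanish on a surface. By Lemma \ref{lem:small} and Theorem \ref{thm:orbifold}, the sheaves $\Pi_t$ are constant on the regular part. The compactly supported cohomology of that part has dimensions $2g+r-1$ and $1$ in degrees 1 and 2. The first term of \eqref{eq:triangle} has homology in degrees $\geq3$ and the last one in degrees $\leq3$, so the connecting maps vanish. We obtain
\[
\dim\pi_q(C(\LL))=\sum_{x\text{ cone point}}\dim\pi_q(\cW_x)+(2g+r-1)\rho_{q+1}+\rho_{q+2}.
\]
For $q=1,3,4$ these numbers are $2r-r_2$, $r_2+2$ and $2(2g+r-1)$. Thus the Gelfand-Fuks algebra determines $g$, $r$ and $r_2$, whereas the de Rham cohomology sees only $g$.
\end{example}

\begin{remark}[\textbf{Comparison with de Rham cohomology}]\label{rmk:deRham}
The coefficients used in \cite{HO} form a 2-term complex of functions. For a proper groupoid it is quasi-isomorphic, up to a shift, to the algebra $C^\infty(X)$ of invariant functions. Suppose that $x$ is a stratum of dimension zero. Then $(\xi f)(x)=0$ for all $\xi\in\LL_0$ and $f\in C^\infty(X)$, so evaluation at $x$ splits the inclusion of modules $\R\subseteq C^\infty(X)$. Hence $H(\LL)$ is a direct summand of the continuous cohomology $H(\LL,C^\infty(X))$.

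In Example \ref{ex:interval} with $n=1$, the latter is therefore non-zero in every degree, although the de Rham cohomology of the stack is $\R$. In Example \ref{ex:BG} with $G$ semisimple of positive dimension, it is $\R$, although the de Rham cohomology is infinite dimensional. So in general neither of the two theories embeds in the other.
\end{remark}

\end{document}
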